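\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\restrict}{\mathord{\upharpoonright}}

\title{A Short Construction of a Perfect Set of Reals\\ with Finite Self-Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herbert proved that for every finite-to-one approximable function $f$ there is a perfect $\Pi^0_1$ class of reals $A$ satisfying $K(x)\leq K^A(x)+f(x)+O(1)$, and that every real is computable from the join of two members of the class. He deduced that a perfect set of reals has finite self-information, and he also built one perfect set that works for every such $f$. We give short proofs of all three theorems. The idea is to average the halting probability over the values of the coding bits. These averages never decrease during our construction, even when it is injured, so the cost of the injuries is bounded by a telescoping sum. The only result used without proof is the coding theorem.
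\end{abstract}

\section{Mutual Information}

An oracle can make a finite string easier to describe. If $K$ is prefix-free Kolmogorov complexity and $K^A$ is its relativization to a real $A\in 2^\omega$, then the saving $K(x)-K^A(x)$ measures the information that $A$ has about $x$. Levin \cite{levin} proposed to measure the information shared by two reals by combining such savings. We use the form of his definition studied by Hirschfeldt and Weber \cite{hw}. The strings $x,y$ being described are identified with natural numbers throughout, by the length-lexicographic order.

\begin{definition}
The \emph{mutual information} of reals $A$ and $B$ is
\[
I(A:B)=\log\sum_{x,y}2^{K(x)-K^A(x)+K(y)-K^B(y)-K(x,y)}.
\]
If $I(A:A)<\infty$, then $A$ has \emph{finite self-information}.
\end{definition}

The obvious examples are the reals whose savings are bounded. By a theorem of Nies \cite{nies} these are the $K$-trivial reals, of which there are only countably many. Hirschfeldt and Weber found an example that is not $K$-trivial and asked whether there are uncountably many. Herbert showed that there are.

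\begin{thm}[Herbert \cite{herbert}]\label{self}
There is a perfect $\Pi^0_1$ class of reals with finite self-information.
\end{thm}

The route to this theorem is to let the savings grow, but very slowly.

\begin{definition}
A function $f:\N\to\N$ is \emph{finite-to-one approximable} if it has a recursive approximation $f_s\to f$ such that, for each $i$, only finitely many $x$ satisfy $f_s(x)\leq i$ for some $s$.
\end{definition}

The next lemma was originally proved by a separate construction. It also follows from the classical use of tails to slow down a convergent series.

\begin{lemma}[Hirschfeldt, Weber \cite{hw}]\label{slow}
There is a finite-to-one approximable $f$ with $\sum_{x,y}2^{f(x)+f(y)-K(x,y)}<\infty$.
\end{lemma}

\begin{proof}
Put $w(x)=\sum_y\bigl(2^{-K(x,y)}+2^{-K(y,x)}\bigr)$ and $t(x)=\sum_{z\geq x}w(z)$. Then $0<t(x)\leq2$ and $t(x)\to0$. Let $t_s(x)$ be a recursive approximation to $t(x)$ from below by positive rationals. Let $f(x)$ be the least $i\in\N$ with $t(x)>8^{-i}$, and define $f_s$ from $t_s$ in the same way. Since $f_s\to f$, $f_s\geq f$ and $f(x)\to\infty$, the function $f$ is finite-to-one approximable.

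If $f(x)=i$ then $t(x)\leq8^{1-i}$. Applied to the least such $x$, this gives $\sum_{f(x)=i}w(x)\leq8^{1-i}$. As $2^{f(x)+f(y)}\leq4^{f(x)}+4^{f(y)}$, the sum in the lemma is at most $\sum_x4^{f(x)}w(x)\leq\sum_i4^i8^{1-i}=16$.
\end{proof}

Theorem~\ref{self} will therefore be a consequence of the following result.

\begin{thm}[Herbert \cite{herbert}]\label{onef}
Let $f$ be finite-to-one approximable. There are a perfect $\Pi^0_1$ class $\mathcal P$ and a constant $c$ such that
\[
K(x)\leq K^A(x)+f(x)+c\qquad\text{for all }A\in\mathcal P\text{ and all }x.
\]
Moreover, every real $C$ satisfies $C\leq_T A\oplus B$ for some $A,B\in\mathcal P$.
\end{thm}

If the class is not required to be $\Pi^0_1$, it can be chosen independently of $f$.

\begin{thm}[Herbert \cite{herbert}]\label{allf}
There is a perfect set $\mathcal P$ such that for each finite-to-one approximable $f$ there is a constant $c_f$ with
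\[
K(x)\leq K^A(x)+f(x)+c_f\qquad\text{for all }A\in\mathcal P\text{ and all }x.
\]
Moreover, every real $C$ satisfies $C\leq_T A\oplus B$ for some $A,B\in\mathcal P$.
\end{thm}

Our proof keeps three ideas from \cite{herbert}. The members of $\mathcal P$ differ only at coding locations; an injury preserves a heaviest extension and copies it above every node of the injured level; and Theorem~\ref{allf} is proved by guessing which indices are well behaved. We also extend a node whenever doing so gains a prescribed amount of measure. This device is familiar from constructions of perfect classes in the LR degrees, such as \cite{bls}, and we claim no novelty for it. Lempp, Miller, Ng, Turetsky and Weber \cite{lmntw} obtained the perfect class of Section~\ref{dim} independently of Herbert. The reals of Theorem~\ref{allf} are studied further in \cite{herbert2}.

What we add is to measure ``heaviest'' by an average over the coding bits. The proof in \cite{herbert} attends to individual descriptions, separates surviving mass from wasted mass, estimates the waste of each injury, and follows it through nested injuries. All of that is replaced here by a monotonicity property (Lemma~\ref{mono}) and a telescoping sum (Lemma~\ref{mass}). Theorem~\ref{allf}, proved in Section~\ref{all}, then needs no new requirements or mass estimates.

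A function $\nu:\N\to[0,\infty)$ is \emph{left-r.e.} if it is the pointwise limit of a nondecreasing recursive sequence of rational-valued functions. We use the \emph{coding theorem} in this form (see \cite{dh}): if $\nu$ is left-r.e.\ and $\sum_x\nu(x)<\infty$, then there is a $c$ such that $\nu(x)\leq2^{c-K(x)}$ for all $x$.

\section{Building the Class}

A \emph{pattern} is a finite or infinite word in the letters $0,1,*$. A \emph{filling} of a pattern is obtained by replacing each star with a bit. We write $p^k$ for the longest initial segment of $p$ with at most $k$ stars, and $\preceq$ for the initial segment relation.

The class $\mathcal P$ will be the set $[p]$ of fillings of an infinite pattern $p$ with infinitely many stars. Any such set is perfect. It also has the join property of Theorems~\ref{onef} and~\ref{allf}. Indeed, fill the stars with the bits of $C$ to get $A$, and with the opposite bits to get $B$. Then $C$ is read off from $A$ at the positions where $A$ and $B$ differ.

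Let $\U$ be the universal prefix-free oracle machine. For a finite binary string $\alpha$, let $m_\alpha(x)$ be the sum of $2^{-|\pi|}$ over all programs $\pi$ with $|\pi|<|\alpha|$ such that $\U^\alpha(\pi)$ outputs $x$ in fewer than $|\alpha|$ steps, making no query outside $\alpha$. For a finite pattern $p$, define
\[
m_p=\text{the average of $m_\alpha$ over the fillings $\alpha$ of $p$},
\qquad
\Omega(p)=\sum_x m_p(x).
\]
Both $m_p(x)$ and $\Omega(p)$ are rationals that can be found recursively, and $0\leq\Omega(p)\leq1$ by Kraft's inequality. We need two further facts.
\begin{itemize}
\item[(a)] If $p\preceq q$, then $m_q-m_p$ is a nonnegative function with sum $\Omega(q)-\Omega(p)$.
\item[(b)] If $p$ has $k$ stars and $\alpha$ is a filling of $p$, then $m_\alpha\leq2^km_p$.
\end{itemize}
For (a), note that $m_\alpha$ can only grow when $\alpha$ is extended, and that a uniformly random filling of $q$ restricts to a uniformly random filling of $p$. Fact (b) holds because $p$ has $2^k$ fillings.

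The plan is to make each $p^k$ so heavy that continuing it along a member of $[p]$ gains almost nothing. The descriptions available to $A\in[p]$ are then essentially those counted by $m_{p^k}$, at a cost of $k$ bits. We can only approximate $p^k$, so we will have to pay for the descriptions counted by all of its approximations. Their total mass will turn out to be at most $k+1$, however small a gain we insist on.

\section{The Construction}

The input is an array of natural numbers $h_s(n)$, nondecreasing in $s$. There are two modes: \emph{strict} for Theorem~\ref{onef} and \emph{free} for Theorem~\ref{allf}. The lemmas of this section and the next hold in both modes. We build patterns $p_s$ of length $s$, and write $p_s^k$ for $(p_s)^k$.

\medskip
\noindent\textbf{Stage 0.} Let $p_0$ be the empty pattern.

\medskip
\noindent\textbf{Stage $s+1$.} For $n$ at most the number of stars in $p_s$, an \emph{$n$-candidate} is a pattern of length $s+1$ consisting of $p_s^n$ followed by bits. In strict mode a candidate must also agree with $p_s$ wherever $p_s$ has a bit. Level $n$ \emph{requires attention} if some $n$-candidate $q$ satisfies
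\[
\Omega(q)>\Omega(p_s^n)+2^{-h_s(n)}.
\]
If some level requires attention, the least such level $n$ \emph{acts}: let $p_{s+1}$ be the $n$-candidate with the largest value of $\Omega$, breaking ties lexicographically. Otherwise append a star: $p_{s+1}=p_s{*}$.

\medskip
This completes the construction, which is recursive if the array is. Set
\[
\mu_k(x)=\sup_s m_{p_s^k}(x).
\]
Observe that at each stage $s+1$, and for each $k$, one of the following holds.
\begin{itemize}
\item[(i)] No level $n<k$ acts. Then $p_s^k\preceq p_{s+1}^k$.
\item[(ii)] Some level $n<k$ acts. Then $p_s^n\preceq p_{s+1}^n=p_{s+1}^k=p_{s+1}$.
\end{itemize}
Case (ii) is an injury to level $k$. It may destroy descriptions, but it does not lower the average mass.

\begin{lemma}\label{mono}
For each $k$, the sequence $\Omega(p_s^k)$ is nondecreasing in $s$.
\end{lemma}

\begin{proof}
In case (i), apply (a). In case (ii), consider all ways of filling those stars of $p_s{*}$ that lie beyond $p_s^n$. Each gives an $n$-candidate, in either mode, and the average of $\Omega$ over these candidates is $\Omega(p_s{*})$. Since we chose a heaviest candidate,
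\[
\Omega(p_{s+1}^k)=\Omega(p_{s+1})\geq\Omega(p_s{*})\geq\Omega(p_s^k).\qedhere
\]
\end{proof}

\begin{lemma}\label{limit}
Suppose that $h(n)=\lim_sh_s(n)$ is finite for every $n$. Then the $p_s$ converge, letter by letter, to an infinite pattern $p$ with infinitely many stars, and for all $A\in[p]$ and all $k,x$,
\[
2^{-K^A(x)}\leq2^k\bigl(\mu_k(x)+2^{-h(k)}\bigr).
\]
\end{lemma}

\begin{proof}
Each action of level $n$ raises $\Omega(p_s^n)$ by more than $2^{-h(n)}$. By Lemma~\ref{mono}, level $n$ therefore acts at most $2^{h(n)}$ times. Fix $k$. Once levels $0,\dots,k$ have stopped acting, stars are appended until there are more than $k$ of them, and from then on the initial segment $p_s^k{*}$ never changes. So the limit $p$ exists and has infinitely many stars.

Fix $A\in[p]$ and $x$. Take $s$ so large that $p_s^k{*}=p^k{*}\preceq p_s$, that no level $n\leq k$ acts at stage $s+1$, that $h_s(k)=h(k)$, and that $2^{-K^A(x)}\leq m_{A\restrict(s+1)}(x)$. Let $q$ be $A\restrict(s+1)$ with its initial segment of length $|p^k|$ replaced by $p^k$. Then $q$ is a $k$-candidate. (In strict mode a bit never changes once written, so $A$ agrees with every bit of $p_s$.) Level $k$ does not require attention, so (a) gives
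\[
m_q(x)-m_{p^k}(x)\leq\Omega(q)-\Omega(p^k)\leq2^{-h(k)}.
\]
Finally, $m_{p^k}\leq\mu_k$, and $m_{A\restrict(s+1)}\leq2^km_q$ by (b).
\end{proof}

\section{Bounding the Mass}

The following bound holds for every array, whether or not its limits are finite.

\begin{lemma}\label{mass}
For each $k$, $\sum_x\mu_k(x)\leq k+1$.
\end{lemma}

\begin{proof}
For a given $s$, let $j=k$ in case (i) and $j=n$ in case (ii), and put $\delta_s=m_{p_{s+1}^j}-m_{p_s^j}$. In both cases $p_s^j\preceq p_{s+1}^j=p_{s+1}^k$ and $p_s^j\preceq p_s^k$. Hence, by (a),
\[
\delta_s\geq0\qquad\text{and}\qquad m_{p_{s+1}^k}-m_{p_s^k}\leq\delta_s.
\]
As $m_{p_0}=0$, it follows that $\mu_k\leq\sum_s\delta_s$. Now $\sum_x\delta_s(x)=\Omega(p_{s+1}^j)-\Omega(p_s^j)$, and by Lemma~\ref{mono} the corresponding difference at every other level is nonnegative. Therefore
\[
\sum_x\mu_k(x)\leq\sum_{i=0}^{k}\sum_s\bigl(\Omega(p_{s+1}^i)-\Omega(p_s^i)\bigr)\leq k+1.\qedhere
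\]
\end{proof}

\begin{lemma}\label{code}
Let $h$ and $p$ be as in Lemma~\ref{limit}. Suppose that $\nu$ is left-r.e., has finite sum, and satisfies $\nu(x)\geq2^{-x}+4^{-k}\mu_k(x)$ for all $k,x$. Then there is a $c$ such that, for all $A\in[p]$ and all $k$,
\[
K(x)\leq K^A(x)+3k+c\qquad\text{whenever }x\leq h(k).
\]
\end{lemma}

\begin{proof}
Take $c$ from the coding theorem. For $x\leq h(k)$, Lemma~\ref{limit} gives
\[
2^{-K^A(x)}\leq2^k\bigl(\mu_k(x)+2^{-x}\bigr)\leq8^k\nu(x)\leq2^{3k+c-K(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onef}]
Let $h_s(n)$ be the largest $x\leq s$ such that $f_t(x)<3n+3$ for some $t\leq s$, or $0$ if there is none. This array is recursive and nondecreasing in $s$, and its limits $h(n)$ are finite by the hypothesis on $f$. Run the construction in strict mode and let $\mathcal P=[p]$. By Section~2, $\mathcal P$ is perfect and has the join property. Since bits never change, $A\in\mathcal P$ if and only if $A\restrict s$ is a filling of $p_s$ for every $s$. So $\mathcal P$ is a $\Pi^0_1$ class.

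The function $\nu(x)=2^{-x}+\sum_k4^{-k}\mu_k(x)$ is left-r.e., and it has finite sum by Lemma~\ref{mass}. Given $x$, let $k=\lfloor f(x)/3\rfloor$. Then $x\leq h(k)$, so Lemma~\ref{code} yields $K(x)\leq K^A(x)+f(x)+c$ for all $A\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{self}]
Take the class given by Theorem~\ref{onef} for the function of Lemma~\ref{slow}. Any two of its members, equal or not, satisfy
\[
I(A:B)\leq2c+\log\sum_{x,y}2^{f(x)+f(y)-K(x,y)}<\infty.\qedhere
\]
\end{proof}

\section{Lowness for Effective Dimension}\label{dim}

Herbert's application to dimension also carries over. The effective Hausdorff and packing dimensions of a real $S$ are the lower and upper limits of $K(S\restrict n)/n$ (see \cite{dh}). An oracle $A$ is \emph{low} for one of these dimensions if replacing $K$ with $K^A$ changes its value for no $S$.

\begin{cor}[Herbert \cite{herbert}; see also \cite{lmntw}]
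There is a perfect $\Pi^0_1$ class of reals that are low for both dimensions, such that every $C\geq_T0'$ is Turing equivalent to the join of two of its members.
\end{cor}

\begin{proof}
Use Theorem~\ref{onef} with $f(x)=\lceil\log(|x|+1)\rceil$, where $|x|$ is the length of $x$ as a string. For $A\in\mathcal P$, the complexities $K(S\restrict n)$ and $K^A(S\restrict n)$ differ by $O(\log n)$, so both limits are unchanged. The pattern $p$ is recursive in $0'$, so any $C\geq_T0'$ computes the two fillings that code it.
\end{proof}

\section{Extending to All $f$ at Once}\label{all}

We now use free mode. It gives up the $\Pi^0_1$ property, but in return each level ignores the levels above it.

\begin{lemma}\label{local}
In free mode, the sequence $(p_s^k)_{s\in\N}$, and hence $\mu_k$, depends only on the entries $h_s(n)$ with $n\leq k$.
\end{lemma}

\begin{proof}
We use induction on $s$. The pattern $p_s^k$ and the number $s$ determine which levels $n\leq k$ have candidates at stage $s+1$, as well as the patterns $p_s^n$ and the candidates themselves. Together with $h_s(0),\dots,h_s(k)$, they thus determine whether one of these levels acts and, if so, the pattern $p_{s+1}$. Suppose none acts. If $p_s$ has at most $k$ stars, then $p_{s+1}=p_s^k{*}$. Otherwise $p_s^k{*}$ has $k+1$ stars and is an initial segment of $p_{s+1}$. Either way, $p_{s+1}^k=(p_s^k{*})^k$.
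\end{proof}

\begin{proof}[Proof of Theorem~\ref{allf}]
Let $(W_e)$ list the r.e.\ sets of pairs, with the usual finite approximations $W_{e,s}$. For $E\subseteq\N$, let $h^E_s(n)$ be the largest $x$ such that $(n,x)\in W_{e,s}$ for some $e\in E$ with $e<n$, or $0$ if there is none. Let $\mu^E_k$ be the functions obtained by running the construction on $h^E$ in free mode. For finite $E$ they are left-r.e., uniformly in $E$ and $k$. Hence
\[
\nu(x)=2^{-x}+\sum_k4^{-k}\sum_{E\subseteq\{0,\dots,k-1\}}\mu^E_k(x)
\]
is left-r.e. By Lemma~\ref{mass}, its sum is at most $2+\sum_k2^{-k}(k+1)=6$.

Let $G$ be the set of $e$ such that $\{x:(n,x)\in W_e\}$ is finite for every $n$. The array $h^G$ has finite limits $h^G(n)$. Let $p$ be the limit pattern of its run, and let $\mathcal P=[p]$. This set is perfect and has the join property. By Lemma~\ref{local}, $\mu_k^G=\mu_k^{G\cap\{0,\dots,k-1\}}$, which is one of the terms in the definition of $\nu$. So Lemma~\ref{code} applies to this run (it does not require the array to be recursive). Let $c$ be the constant it provides.

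Given a finite-to-one approximable $f$, choose $e$ with
\[
W_e=\{(n,x): f_s(x)<3n+3\text{ for some }s\}.
\]
Then $e\in G$. Given $x$, let $k=\lfloor f(x)/3\rfloor+e+1$. We have $e<k$ and $(k,x)\in W_e$, so $x\leq h^G(k)$. Therefore, for every $A\in\mathcal P$,
\[
K(x)\leq K^A(x)+3k+c\leq K^A(x)+f(x)+(3e+3+c).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{bls} G.~Barmpalias, A.~E.~M. Lewis and F.~Stephan, $\Pi^0_1$ classes, LR degrees and Turing degrees, \emph{Ann. Pure Appl. Logic} 156 (2008), 21--38.

\bibitem{dh} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{herbert} I.~Herbert, A perfect set of reals with finite self-information, \emph{J. Symbolic Logic} 78 (2013), no.~4; arXiv:1210.7779.

\bibitem{herbert2} I.~Herbert, On reals with $\Delta^0_2$-bounded complexity and compressive power, arXiv:1410.3615.

\bibitem{hw} D.~R. Hirschfeldt and R.~Weber, Finite self-information, \emph{Computability} 1 (2012), 85--98.

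\bibitem{lmntw} S.~Lempp, J.~S. Miller, K.~M. Ng, D.~D. Turetsky and R.~Weber, Lowness for effective Hausdorff dimension, \emph{J. Math. Log.} 14 (2014).

\bibitem{levin} L.~A. Levin, Laws of information conservation (nongrowth) and aspects of the foundation of probability theory, \emph{Problems Inform. Transmission} 10 (1974), 206--210.

\bibitem{nies} A.~Nies, Lowness properties and randomness, \emph{Adv. Math.} 197 (2005), 274--305.

\end{thebibliography}

\end{document}
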